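\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qone}{\mathcal{Q}_{\leq 1}}
\newcommand{\Qup}{\mathcal{Q}_{\infty,\uparrow}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\ellipt}{\mathsf{Ellipt}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title[A short proof of the uniqueness of Parisi measures]{A short proof of the uniqueness of Parisi measures for enriched convex vector spin glasses}
\author{Claude}
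\date{Autonomous unpublished manuscript}

\begin{abstract}
The free energy of a convex vector spin glass can be enriched with an external field indexed by a matrix-valued path, and its limit is then given by a Parisi formula. For strictly convex models and a class of strictly increasing paths, Chen and Issa showed that the only optimizer of this formula is the gradient of the limit free energy. Their proof goes through a new Hopf--Lax representation and a study of the convex dual of the covariance function.

We obtain their theorem from the same known properties of the free energy by computing one directional derivative. Neither a Hopf--Lax representation nor convex duality is needed. An appendix gives a second proof, which does not take the differentiability of the limit free energy or its Hamilton--Jacobi equation as inputs, and which covers more paths.
\end{abstract}

\maketitle
\tableofcontents

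\section{Introduction}

\subsection{Preamble}
Fix an integer $D\geq 1$. A spin glass with $D$-dimensional vector spins is described by a centered Gaussian process $(H_N(\sigma))_{\sigma\in\R^{D\times N}}$ such that
\begin{equation*}
\E H_N(\sigma)H_N(\tau)=N\xi\left(\frac{\sigma\tau^*}{N}\right),
\end{equation*}
and by a reference measure $P_N=P_1^{\otimes N}$. Here $\xi:\R^{D\times D}\to\R$ is the sum of an absolutely convergent power series, and $P_1$ is a probability measure on the unit ball of $\R^D$. For matrices of equal size, we write $a\cdot b=\operatorname{tr}(ab^*)$ and $|a|^2=a\cdot a$. The symmetric, positive semi-definite, and positive definite $D\times D$ matrices form the sets $S^D$, $S^D_+$, and $S^D_{++}$, and $a\geq b$ means that $a-b\in S^D_+$.

We work in the setting of \cite{chenissa}. Thus $\xi$ is convex on $S^D_+$, its gradient maps $S^D$ into $S^D$, and
\begin{equation}\label{e.monotone}
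a\geq b\geq 0\quad\Longrightarrow\quad \xi(a)\geq\xi(b)\ \text{ and }\ \nabla\xi(a)\geq\nabla\xi(b).
\end{equation}
The last property is no restriction for a covariance function \cite[Propositions~6.4 and~6.6]{mourrat}.

Let $\Q$ be the convex cone of nondecreasing c\`adl\`ag paths from $[0,1)$ to $S^D_+$. We write $L^r=L^r([0,1);S^D)$ and
\begin{equation*}
\Q_r=\Q\cap L^r,\qquad \Qone=\{p\in\Q \mid |p|_{L^\infty}\leq 1\}.
\end{equation*}
Functions of matrices act on paths pointwise, and $\int$ without bounds stands for $\int_0^1\d u$. By \eqref{e.monotone}, we have $\nabla\xi(a)\cdot b\geq0$ for all $a,b\in S^D_+$. Hence $\nabla\xi(a)\in S^D_+$, and $\nabla\xi(p)\in\Q_\infty$ for every $p\in\Qone$.

The \textbf{enriched free energy} $\overline F_N(t,q)$ is the free energy at inverse temperature $\sqrt{2t}$ in an ultrametric external field whose covariance is described by $q\in\Q_2$. Its construction is recalled in Section~\ref{s.enriched}. With $\psi=\overline F_1(0,\cdot)$ and $\theta(x)=x\cdot\nabla\xi(x)-\xi(x)$, the Parisi functional is
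\begin{equation}\label{e.functional}
\sP_{t,q}(p)=\psi\big(q+t\nabla\xi(p)\big)-t\int\theta(p).
\end{equation}
Parisi's formula \cite{parisi} was proved for scalar spins in \cite{guerra,talagrand,panbook}, and for vector spins with $\xi$ convex on $\R^{D\times D}$ in \cite{panvec}. We use the enriched version due to Chen and Mourrat.

\begin{theorem}[Generalized Parisi formula {\cite[Proposition~8.1]{chenmourrat}}]\label{t.parisi}
For every $t\geq0$ and $q\in\Q_2$,
\begin{equation}\label{e.parisi}
f(t,q):=\lim_{N\to\infty}\overline F_N(t,q)=\sup_{p\in\Qone}\sP_{t,q}(p).
\end{equation}
\end{theorem}

\begin{definition}[Parisi measures]
A \emph{Parisi measure} at $(t,q)$ is a path $p\in\Qone$ such that $\sP_{t,q}(p)=f(t,q)$.
\end{definition}

For $D=1$ and $q=0$, Talagrand \cite{talagrandmeasures} proved that generic models have only one Parisi measure, by identifying its moments with derivatives of the free energy. Auffinger and Chen \cite{auffingerchen} removed genericity with a strict convexity argument. Their method has been extended to multi-species models in \cite{cim1,cim2}, where $\psi$ is a sum of scalar functionals. General vector spins have no such decomposition. For these models, uniqueness at suitable strictly increasing $q$ is a theorem of Chen and Issa \cite{chenissa}, and our purpose is to give a short proof of it.

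\subsection{Main result}
For $a\in S^D_{++}$, let $\ellipt(a)$ be the ratio of the largest to the smallest eigenvalue of $a$. The set $\Qup$ consists of the paths $q\in\Q_\infty$ with $q(0)=0$ such that, for some $c>0$ and all $0\leq u<v<1$,
\begin{gather}
q(v)-q(u)\geq c(v-u)\Id,\label{e.increasing}\\
\ellipt(q(v)-q(u))\leq c^{-1}.\label{e.ellipt}
\end{gather}
The next statement is \cite[Theorem~1.3]{chenissa}. That paper also assumes that $\xi$ is superlinear, which we will not use.

\begin{theorem}[Uniqueness of Parisi measures]\label{t.uniqueness}
Let $\xi$ be strictly convex on $S^D_+$, let $t>0$, and let $q\in\Qup$. Then there is exactly one Parisi measure at $(t,q)$, namely $\nabla_qf(t,q)$.
\end{theorem}

The derivative is understood as follows.

\begin{definition}[Gateaux differentiability]\label{d.gateaux}
Let $G$ be a subset of a Hilbert space $E$. A direction $\kappa\in E$ is \emph{admissible} at $x\in G$ if $x+\eps\kappa\in G$ for all small $\eps>0$. A function $h:G\to\R$ is \emph{Gateaux differentiable} at $x$ if there is a unique $y\in E$, called its derivative, such that for every admissible $\kappa$,
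\begin{equation*}
h(x+\eps\kappa)=h(x)+\eps\langle y,\kappa\rangle_E+o(\eps)\qquad\text{as }\eps\downarrow0.
\end{equation*}
\end{definition}

We write $\nabla_qf$ for the derivative of $f(t,\cdot)$ on $\Q_2\subseteq L^2$, and $(\partial_tf,\nabla_qf)$ for that of $f$ on $[0,+\infty)\times\Q_2$. In both cases the uniqueness of $y$ is automatic, because the paths $a\mathbf 1_{[s,1)}$ with $a\in S^D_{++}$ and $0<s<1$ are admissible and span a dense subspace of $L^2$.

Our proof rests on one observation. Given a Parisi measure $p$, moving from $(t,q)$ to $(t-\eps,q+\eps\nabla\xi(p))$ does not change the argument of $\psi$ in \eqref{e.functional}. This bounds one directional derivative of $f$ from below. The Hamilton--Jacobi equation for $f$ then shows that the bound can only hold if $p=\nabla_qf(t,q)$.

\begin{remark}[Comparison with the original proof]
We use three results of \cite{chenmourrat}: the Parisi formula, the Lipschitz bound \eqref{e.lipschitz}, and Theorem~\ref{t.pde}. All three are also inputs in \cite{chenissa}. There, $f$ is differentiated along segments and the resulting inequality is integrated to give a Hopf--Lax formula, in which $q$ enters through the convex dual $\xi^*$ of $\xi$ on $S^D_+$. The envelope theorem is then applied to that formula. This requires proving that $\xi^*$ is finite and continuously differentiable, using a biconjugation theorem on the cone, that $\nabla\xi^*$ inverts $\nabla\xi$, and that $\Qup$ is stable under small Lipschitz perturbations. We keep the idea of differentiating along a segment, but choose the segment from the optimizer. None of the other steps, which make up Theorem~3.1 and Lemmas~3.2, 3.3, 4.1 and~4.2 of \cite{chenissa}, is then needed.
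\end{remark}

One may ask how much of the work is done by Theorem~\ref{t.pde}. We show that it can be avoided as well. The following extension of Theorem~\ref{t.uniqueness} follows from the Parisi formula, the bound \eqref{e.lipschitz}, and the regularity of the one-spin functional $\psi$.

\begin{theorem}[Uniqueness without ellipticity]\label{t.extension}
Let $\xi$ be strictly convex on $S^D_+$, let $t>0$, and let $q\in\Q_2$ satisfy \eqref{e.increasing} for some $c>0$. Then there is exactly one Parisi measure $p$ at $(t,q)$, and as $q'\in\Q_2$ tends to $q$ in $L^2$,
\begin{equation}\label{e.frechet}
f(t,q')=f(t,q)+\langle p,q'-q\rangle_{L^2}+o(|q'-q|_{L^2}).
\end{equation}
In particular, $p=\nabla_qf(t,q)$.
\end{theorem}

As in \cite{chenissa}, the case $q=0$ is not covered.

\subsection{Organization of the paper}
Section~\ref{s.enriched} recalls the enriched free energy and its known properties. Section~\ref{s.uniqueness} contains the whole proof of Theorem~\ref{t.uniqueness}. Theorem~\ref{t.extension} is proved in Appendix~\ref{s.appendix}, which is not used elsewhere.

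\section{Definition of the enriched free energy}\label{s.enriched}

Consider first a step path
\begin{equation}\label{e.step}
q=\sum_{k=0}^Kq_k\mathbf 1_{[\zeta_k,\zeta_{k+1})}\in\Q,\qquad 0=\zeta_0<\zeta_1<\dots<\zeta_{K+1}=1,
\end{equation}
with distinct values $q_0,\dots,q_K$, and put $q_{-1}=0$. Let $(v_\alpha)_{\alpha\in\N^K}$ be the Poisson--Dirichlet cascade with parameters $\zeta_1,\dots,\zeta_K$; see \cite[Section~2.3]{panbook}. It is a random probability measure on $\N^K$ whose law depends only on these parameters. To each $\beta\in\N^0\cup\dots\cup\N^K$ we attach a standard Gaussian vector $z_\beta\in\R^{D\times N}$. These vectors, the cascade, and $H_N$ are all independent. Writing $\alpha_{|k}$ for the first $k$ coordinates of $\alpha\in\N^K$, we define the external field
\begin{equation}\label{e.field}
w^q(\alpha)=\sum_{k=0}^K(q_k-q_{k-1})^{1/2}z_{\alpha_{|k}}.
\end{equation}
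Its $N$ columns are independent centered Gaussian processes. Each has covariance $q_k$ between $\alpha$ and $\alpha'$, where $k$ is the largest index with $\alpha_{|k}=\alpha'_{|k}$. We set
\begin{gather*}
H_N^{t,q}(\sigma,\alpha)=\sqrt{2t}H_N(\sigma)-Nt\xi\left(\frac{\sigma\sigma^*}{N}\right)+\sqrt2\,w^q(\alpha)\cdot\sigma-\sigma\cdot q_K\sigma,\\
Z_N(t,q)=\int_{\R^{D\times N}}\sum_{\alpha\in\N^K}v_\alpha\, e^{H_N^{t,q}(\sigma,\alpha)}\,\d P_N(\sigma),
\end{gather*}
and $\overline F_N(t,q)=-\frac1N\E\log Z_N(t,q)$. By \cite[Proposition~3.1]{chenmourrat}, any two step paths satisfy
\begin{equation}\label{e.lipschitz}
|\overline F_N(t,q)-\overline F_N(t,q')|\leq|q-q'|_{L^1}.
\end{equation}
This defines $\overline F_N(t,\cdot)$ on $\Q_1$ by continuity. The functions $\psi$ and $f(t,\cdot)$ inherit the bound \eqref{e.lipschitz}.

The last input is proved in \cite[Section~8]{chenmourrat}; see Corollary~8.7 there. It is also quoted as \cite[Theorem~2.2]{chenissa}, and it does not require strict convexity.

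\begin{theorem}[Hamilton--Jacobi equation \cite{chenmourrat}]\label{t.pde}
At each $(t,q)\in(0,+\infty)\times\Qup$, the function $f$ is jointly Gateaux differentiable, $\nabla_qf(t,q)$ belongs to $\Qone$, and
\begin{equation*}
\partial_tf(t,q)=\int\xi\big(\nabla_qf(t,q)\big).
\end{equation*}
\end{theorem}

\section{Uniqueness of Parisi measures for vector spins}\label{s.uniqueness}

The line $\eps\mapsto(t-\eps,q+\eps\nabla\xi(p))$ is the backward characteristic of the Hamilton--Jacobi equation with momentum $p$. Moving a short way back along an optimal line is a classical device in finite dimensions; see for instance \cite[Section~3.3.2]{evans}. It suits the present problem because this line stays in the domain of $f$ for $\eps\in[0,t]$, even though $\Q_2$ has empty interior.

Strict convexity is used through the inequality
\begin{equation}\label{e.tangent}
\xi(y)-\xi(x)-\nabla\xi(x)\cdot(y-x)>0\qquad\text{for distinct }x,y\in S^D_+,
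\end{equation}
which holds because $\lambda\mapsto\xi(x+\lambda(y-x))$ has a strictly increasing derivative on $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{t.uniqueness}]
\emph{Step 1. We show that a Parisi measure exists at every $(t,q)\in[0,+\infty)\times\Q_2$.}

Let $(p_n)$ be a sequence in $\Qone$ and let $(e_i)$ be the standard basis of $\R^D$. The functions $u\mapsto(e_i+e_j)\cdot p_n(u)(e_i+e_j)$ are nondecreasing and uniformly bounded, and they determine $p_n$ linearly. By Helly's selection theorem, a subsequence of $(p_n)$ converges pointwise, hence in $L^2$. The right-continuous version of the limit lies in $\Qone$, so $\Qone$ is compact in $L^2$. By \eqref{e.lipschitz} and the smoothness of $\xi$, the map $(q,p)\mapsto\sP_{t,q}(p)$ is continuous on $\Q_2\times\Qone$. The supremum in \eqref{e.parisi} is therefore attained.

\smallskip
\noindent\emph{Step 2. We show that if $t>0$ and $q\in\Qup$, then every Parisi measure $p$ at $(t,q)$ equals $r:=\nabla_qf(t,q)$.}

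For $\eps\in[0,t]$, the path $q+\eps\nabla\xi(p)$ belongs to $\Q_2$. Using $p$ as a competitor in the Parisi formula at $(t-\eps,q+\eps\nabla\xi(p))$ gives
\begin{equation}\label{e.key}
\begin{split}
f\big(t-\eps,q+\eps\nabla\xi(p)\big)&\geq\psi\big(q+t\nabla\xi(p)\big)-(t-\eps)\int\theta(p)\\
&=f(t,q)+\eps\int\theta(p).
\end{split}
\end{equation}
We subtract $f(t,q)$, divide by $\eps$, and let $\eps\downarrow0$. By Theorem~\ref{t.pde},
\begin{equation}\label{e.derivative}
-\int\xi(r)+\int r\cdot\nabla\xi(p)\geq\int\theta(p).
\end{equation}
Since $\theta(p)=p\cdot\nabla\xi(p)-\xi(p)$, this reads
\begin{equation*}
\int\Big(\xi(r)-\xi(p)-\nabla\xi(p)\cdot(r-p)\Big)\leq0.
\end{equation*}
Both $p$ and $r$ take values in $S^D_+$, so \eqref{e.tangent} forces $p=r$ almost everywhere, and then everywhere by right-continuity.
\end{proof}

\begin{remark}[Choice of the domain]
The proof also works if Theorem~\ref{t.pde} is read as a statement about the restriction of $f$ to $(0,+\infty)\times\Qup$, for which fewer directions are admissible. Let $a=\nabla\xi(p)$. Let $a_n$ vanish on $[0,\frac1n)$ and equal $a(\frac kn)+\frac k{n^2}\Id$ on $[\frac kn,\frac{k+1}n)$ for $1\leq k<n$, so that $a_n\to a$ in $L^1$. The nonzero increments of $a_n$ form a finite subset of $S^D_{++}$, and $\ellipt(x+y)\leq\max\{\ellipt(x),\ellipt(y)\}$ for $x,y\in S^D_{++}$. Hence $q+\eps a_n\in\Qup$ for all $\eps\geq0$. By \eqref{e.lipschitz}, replacing $a$ with $a_n$ on the left side of \eqref{e.key} costs at most $\eps|a_n-a|_{L^1}$. Letting $\eps\downarrow0$ and then $n\to\infty$ gives \eqref{e.derivative} again.
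\end{remark}

\appendix

\section{Uniqueness without the Hamilton--Jacobi equation}\label{s.appendix}

Here we prove Theorem~\ref{t.extension}, and thereby Theorem~\ref{t.uniqueness} a second time, without using Theorem~\ref{t.pde}. Throughout, $\xi$ is strictly convex on $S^D_+$ and $t>0$ is fixed. From Section~\ref{s.uniqueness} we keep only \eqref{e.tangent} and Step~1.

By \cite[Corollary~5.2]{chenmourrat}, the function $\psi$ is Fr\'echet differentiable on $\Q_2$, and $\nabla\psi$ takes values in $\Qone$ and is Lipschitz for the $L^2$ norm. Integrating along a segment, we find $C<\infty$ such that for all $q,q'\in\Q_2$,
\begin{equation}\label{e.taylor}
\big|\psi(q')-\psi(q)-\langle\nabla\psi(q),q'-q\rangle_{L^2}\big|\leq C|q'-q|_{L^2}^2.
\end{equation}

We compare a lower bound on $f$, which comes from the Parisi formula, with an upper bound, which comes from the convexity of a log-partition function. This is the mechanism behind the differentiability results of \cite{pandiff} and \cite[Section~8]{chenmourrat}. The first lemma shows that the slope of the lower bound is the Parisi measure itself.

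\begin{lemma}\label{l.lower}
If $q\in\Q_2$ and $p$ is a Parisi measure at $(t,q)$, then $p=\nabla\psi(q+t\nabla\xi(p))$, and for every $q'\in\Q_2$,
\begin{equation}\label{e.lower}
f(t,q')\geq f(t,q)+\langle p,q'-q\rangle_{L^2}-C|q'-q|_{L^2}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\nabla\psi(q+t\nabla\xi(p))$ and $h=r-p$. For $\eps\in(0,1)$, the path $p_\eps=p+\eps h$ lies in the convex set $\Qone$. Put $\Delta=\nabla\xi(p_\eps)-\nabla\xi(p)$. At each $u\in[0,1)$, we have
\begin{equation*}
\theta(p_\eps)-\theta(p)\leq p_\eps\cdot\Delta\qquad\text{and}\qquad|\Delta|^2\leq L\eps\,h\cdot\Delta,
\end{equation*}
where $L$ bounds the operator norm of $\nabla^2\xi$ on the unit ball. The first inequality is a rearrangement of $\xi(p_\eps)\geq\xi(p)+\nabla\xi(p)\cdot(p_\eps-p)$. The second is the usual co-coercivity of a convex gradient: we have $\Delta=\eps Ah$, where $A=\int_0^1\nabla^2\xi(p+\lambda\eps h)\,\d\lambda$ is a self-adjoint operator on $S^D$ with spectrum in $[0,L]$, so that $A^2\leq LA$. By the optimality of $p$ and \eqref{e.taylor},
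\begin{align*}
0\geq\sP_{t,q}(p_\eps)-\sP_{t,q}(p)&\geq t\langle r-p_\eps,\Delta\rangle_{L^2}-Ct^2|\Delta|_{L^2}^2\\
&\geq t(1-\eps-CLt\eps)\langle h,\Delta\rangle_{L^2}.
\end{align*}
Adding \eqref{e.tangent} for the pairs $(p,p_\eps)$ and $(p_\eps,p)$ shows that $h\cdot\Delta>0$ wherever $h\neq0$. Taking $\eps$ small therefore gives $h=0$. Finally, \eqref{e.lower} follows from $f(t,q')\geq\sP_{t,q'}(p)$ and \eqref{e.taylor}.
\end{proof}

The upper bound is a variant of the semi-concavity estimate of \cite{chenmourrat}. We perturb the Gaussian field linearly, so that no matrix square root has to be differentiated and \eqref{e.ellipt} is not needed.

\begin{lemma}\label{l.upper}
Let $q\in\Q_2$ and $\rho\in\Q_\infty$ be such that $q-\rho\in\Q$. For $B\in\R^{D\times D}$ with $|B|<1$, set $q^\pm=q-\rho+(\Id\pm B)\rho(\Id\pm B)^*\in\Q_2$. Then
\begin{equation*}
f(t,q^+)+f(t,q^-)\leq2f(t,q)+2|B|^2|\rho|_{L^\infty}.
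\end{equation*}
\end{lemma}

\begin{proof}
It suffices to prove the inequality for $\overline F_N$. Composing all paths with $u\mapsto\lfloor nu\rfloor/n$ and using \eqref{e.lipschitz}, we may assume that $q$ has the form \eqref{e.step}. The nondecreasing paths $\rho$ and $q-\rho$ are then constant on each $[\zeta_k,\zeta_{k+1})$. Since $\Id\pm B$ is invertible, $q^\pm$ and $q$ jump at the same points, so we may use one cascade for all three.

Define independent fields $w^\rho$ and $w^{q-\rho}$ on $\N^K$ by the formula \eqref{e.field}. Comparing covariances, we may take
\begin{equation*}
w^q=w^{q-\rho}+w^\rho,\qquad w^{q^\pm}=w^{q-\rho}+(\Id\pm B)w^\rho.
\end{equation*}
Since $\frac12(q^++q^-)=q+B\rho B^*$, and $|\sigma|^2\leq N$ on the support of $P_N$,
\begin{equation*}
\tfrac12\big(H_N^{t,q^+}+H_N^{t,q^-}\big)=H_N^{t,q}-\sigma\cdot B\rho(\zeta_K)B^*\sigma\geq H_N^{t,q}-N|B|^2|\rho|_{L^\infty}.
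\end{equation*}
The Cauchy--Schwarz inequality now yields
\begin{equation*}
Z_N(t,q^+)Z_N(t,q^-)\geq e^{-2N|B|^2|\rho|_{L^\infty}}Z_N(t,q)^2,
\end{equation*}
and we conclude by applying $-\frac1N\E\log$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.extension}]
Existence was proved in Step~1 of Section~\ref{s.uniqueness}.

\smallskip
\noindent\emph{Step 1. We show that any two Parisi measures $p^+$ and $p^-$ at $(t,q)$ coincide.}

Set $g=p^+-p^-$. Take $\rho$ as in Lemma~\ref{l.upper} and any $B\in\R^{D\times D}$, and apply that lemma to $\eps B$ for small $\eps>0$. Then
\begin{equation*}
q^\pm-q=\pm\eps(B\rho+\rho B^*)+\eps^2B\rho B^*.
\end{equation*}
Bounding $f(t,q^\pm)$ from below by \eqref{e.lower} with $p=p^\pm$, we get
\begin{equation*}
2\eps\,B\cdot\int g\rho=\eps\langle g,B\rho+\rho B^*\rangle_{L^2}\leq O(\eps^2),
\end{equation*}
where $g\rho$ is the matrix product. As $B$ is arbitrary, $\int g\rho=0$.

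Fix $0\leq u<v<1$ and choose $\rho(s)=q(\min\{s,v\})-q(\min\{s,u\})$, so that $\rho\in\Q_\infty$ and $q-\rho\in\Q$. This path vanishes on $[0,u]$ and equals $\delta:=q(v)-q(u)$ on $[v,1)$. It satisfies $0\leq\rho\leq\delta$, and hence $|\rho|\leq|\delta|$. Writing $G(v)=\int_v^1g$, and using \eqref{e.increasing} and $|g|\leq2$, we obtain
\begin{equation*}
c(v-u)|G(v)|\leq|G(v)\delta|=\left|\int_u^vg\rho\right|\leq2(v-u)|q(v)-q(u)|.
\end{equation*}
We divide by $v-u$ and let $v\downarrow u$. Since $q$ is right-continuous, $G(u)=0$. This holds for every $u$, so $g=0$.

\smallskip
\noindent\emph{Step 2. We show that the unique Parisi measure $p$ satisfies \eqref{e.frechet}.}

The argument is that of \cite[Theorem~5.2]{chenissa}. Let $q_n\to q$ in $\Q_2$, and let $p_n$ be any Parisi measure at $(t,q_n)$. By continuity, every limit point of $(p_n)$ in the compact set $\Qone$ is a Parisi measure at $(t,q)$. Hence $p_n\to p$ in $L^2$. Applying \eqref{e.lower} at $q$ and at $q_n$ gives
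\begin{align*}
-C|q_n-q|_{L^2}^2&\leq f(t,q_n)-f(t,q)-\langle p,q_n-q\rangle_{L^2}\\
&\leq\langle p_n-p,q_n-q\rangle_{L^2}+C|q_n-q|_{L^2}^2.
\end{align*}
Both bounds are $o(|q_n-q|_{L^2})$, which proves \eqref{e.frechet}.
\end{proof}

\end{document}
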